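\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ET}{\textsc{ExpTime}}
\newcommand{\NET}{\textsc{NExpTime}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\pl}[2]{(#1\,{:}\,#2)}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Alternating-Time $\mu$-Calculus With\\ Boolean Explicit Strategies}
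\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating-time $\mu$-calculus with disjunctive explicit strategies (AMCDES) describes what a coalition can achieve when some of its opponents are confined to a set of named moves. Humml, Schr\"oder, and Pattinson prove that its satisfiability problem is \ET-complete, provided that grand coalition modalities contain no strategy disjunction. They leave this proviso, and the addition of negative strategies, for future work. We settle the complexity of both extensions within a logic that admits arbitrary Boolean conditions on named moves. Satisfiability is \ET-complete for every fixed set of agents, and also when the set of agents is left open. It is \NET-complete when the set of agents is part of the input, and either extension alone causes this jump. If modalities may quantify over the agents in any order, then satisfiability is \ET-complete for up to two agents, \NET-complete for three, and undecidable from four agents on. The main tool is a decomposition of one-step games into independent \emph{cells}. It replaces tractable sets of tableau rules, which we show cease to exist once the proviso is dropped.
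\end{abstract}

\section{Introduction}

\emph{Alternating-time temporal logic (ATL)} and the \emph{alternating-time $\mu$-calculus (AMC)}~\cite{AHK} express what coalitions of agents can enforce against arbitrary opposition. In many specifications the opposition is not arbitrary: a server follows its protocol, or a user refrains from some action. \emph{ATL with explicit strategies (ATLES)}~\cite{WHW} accounts for this by committing agents to named strategies. The \emph{AMC with disjunctive explicit strategies (AMCDES)} of Humml, Schr\"oder, and Pattinson~\cite{HSP} has modalities $[C,O]$, where $O$ is a set of named joint moves among which a coalition $D$ disjoint from $C$ must choose.

The main theorem of~\cite{HSP} states that satisfiability in the AMCDES is \ET-complete. It has two limitations, both raised in the conclusions of that paper. First, $O$ must be a singleton whenever $C\cup D$ is the grand coalition. This excludes, for instance, the statement that a controller can counter every move of a plant by either braking or steering. Second, there are no \emph{negative strategies}, which prohibit moves, as suggested by Herzig et al.~\cite{HLW}.

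We remove both limitations. In the \emph{AMC with Boolean explicit strategies (AMCBES)}, the argument of a coalition modality is any positive combination of formulae and of literals `agent $j$ plays $m$' and `agent $j$ does not play $m$'. We also consider the further extension in which a modality quantifies over the moves of the agents by an arbitrary prefix instead of $\exists^*\forall^*$ or $\forall^*\exists^*$. Our main results (Theorems~\ref{thm:main} and~\ref{thm:prefix}) determine the complexity of satisfiability in all cases. In the following table, each class stands for a completeness result.
\begin{center}
\begin{tabular}{l|cccc}
number of agents & $1$ or $2$ & $3$ & fixed, $\ge 4$ & part of the input\\\hline
AMCBES & \ET & \ET & \ET & \NET\\
arbitrary prefixes & \ET & \NET & undecidable & undecidable
\end{tabular}
\end{center}
So in the setting of~\cite{HSP}, where the set of agents is fixed, both extensions come at no cost in complexity. The \ET{} bound holds more generally for any number of agents on formulae of bounded \emph{width}. All formulae admitted in~\cite{HSP} have width~$0$, and so do all AMCBES formulae that leave some agent unmentioned. On unrestricted input, either extension alone leads to \NET-hardness, already without fixpoints or nested modalities.

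Like~\cite{HSP}, we use coalgebraic logic to pass from the fixpoint logic to a one-step problem. There, the one-step problem is solved by a tractable set of tableau rules. We prove that no such set exists once grand coalition modalities may be disjunctive (Proposition~\ref{prop:rules}), and work with games directly. We split the joint moves of a game into \emph{cells}, and show that a requirement on a cell is either met within that cell or can be handed over to a cell in which more agents play anonymous moves. This gives an elimination procedure and a small model construction.

\paragraph{Related Work}
The closest work is~\cite{HSP}, which extends the \ET{} bound for the AMC~\cite{Schewe}. We borrow from it the device of colouring moves by elements of a finite abelian group; related modular voting schemes occur in~\cite{GvD}. The passage from the one-step problem to the $\mu$-calculus is due to Hausmann and Schr\"oder~\cite{HS}. G\"orlitz et al.~\cite[Section~2]{COOL} mention the unrestricted AMCDES in passing as a logic to which this method applies although no tractable rules are known. We are not aware of a published proof. Our results confirm their remark for fixed sets of agents, and show that it does not extend to variable ones unless $\ET=\NET$.

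For ATL, satisfiability is \ET-complete whether the set of agents is fixed, given, or open~\cite{WLWW}. The dependence that we find is closer to that of Boolean modal logic on the number of relations~\cite{LS}. The tables that we place on cells resemble the hull types used by Fiuk et al.~\cite{FKM} for Maslov's class~$\overline{\mathrm K}$. Arbitrary prefixes occur in one-goal strategy logic~\cite{MMPV}, which has no named moves and is decidable. They also occur in first-order coalition logic~\cite{CGM}, where one quantifier may govern several next-step operators and satisfiability is undecidable. Our lower bounds for three and four agents parallel the known ones for the product logics $\mathbf{S5}^2$~\cite{Marx} and $\mathbf{S5}^3$~\cite{Maddux}.

\paragraph{Organization}
Section~\ref{sec:logic} defines the AMCBES, and Section~\ref{sec:coalg} states the results that we import from coalgebraic logic. The cell decomposition is developed in Section~\ref{sec:cells} and applied to satisfiability checking in Section~\ref{sec:sat}. Section~\ref{sec:prefix} treats arbitrary prefixes, with one model construction postponed to the appendix.

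\section{AMC With Boolean Explicit Strategies}\label{sec:logic}

Let $\Sigma$ be a finite non-empty set of \emph{agents}, and let $M_j$ be a set of \emph{explicit moves} for each $j\in\Sigma$. Subsets of $\Sigma$ are called \emph{coalitions}.

\begin{notn}
We write $[k]=\{1,\dots,k\}$ and $\overline C=\Sigma\setminus C$. For a family $(S_j)_{j\in\Sigma}$ of sets, we put $S_C=\prod_{j\in C}S_j$. For tuples indexed by coalitions, $s\sqsupseteq e$ means that $s$ extends~$e$.
\end{notn}

\begin{defn}
\emph{Formulae} $\phi,\psi$ and \emph{goals} $\theta,\eta$ of the AMCBES are given by
\begin{align*}
\phi,\psi&::=p\mid\neg p\mid x\mid\top\mid\bot\mid\phi\land\psi\mid\phi\lor\psi\mid[C]\theta\mid\dia{C}\theta\mid\mu x.\,\phi\mid\nu x.\,\phi\\
\theta,\eta&::=\phi\mid\pl jm\mid\neg\pl jm\mid\theta\land\eta\mid\theta\lor\eta
\end{align*}
where $p$ is a propositional atom, $x$ is a fixpoint variable, $C\subseteq\Sigma$, $j\in\Sigma$, and $m\in M_j$. We call $\pl jm$ a \emph{positive} and $\neg\pl jm$ a \emph{negative literal} of~$j$. The \emph{arguments} of a goal are its maximal subexpressions that are formulae. A \emph{modality} is a \emph{box} $[C]\theta$ or a \emph{diamond} $\dia C\theta$ with the arguments left blank.
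\end{defn}

Negation is definable by dualization, and we use $\neg,\to,\leftrightarrow$ as abbreviations. The models are those of~\cite{HSP}.

\begin{defn}
A \emph{(one-step) game} $G=((S_j),f,\iota)$ over a set $X$ consists of finite non-empty sets $S_j$ of \emph{moves}, an \emph{outcome function} $f\colon S_\Sigma\to X$, and maps $\iota_j\colon M_j\to S_j$, which need not be injective. A \emph{model} consists of a finite set $W$ of states and, for each $w\in W$, a set of atoms true at $w$ and a game $\gamma(w)$ over~$W$.
\end{defn}

A joint move $s\in S_\Sigma$ of $\gamma(w)$ satisfies $\pl jm$ if $s_j=\iota_j(m)$, and it satisfies a formula $\phi$ if the state $f(s)$ does. This defines $s\models\theta$ for all goals, and we put
\begin{align*}
w\models[C]\theta&\iff\exists e\in S_C.\ \forall s\sqsupseteq e.\ s\models\theta,\\
w\models\dia C\theta&\iff\forall e\in S_C.\ \exists s\sqsupseteq e.\ s\models\theta,
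\end{align*}
where $s$ ranges over $S_\Sigma$. We call $e$ as in the first clause a \emph{witness} of the box. The remaining connectives and the fixpoints have their usual meaning.

\begin{example}
For $D\subseteq\overline C$, identify $O\subseteq M_D$ with the goal $\bigvee_{o\in O}\bigwedge_{j\in D}\pl j{o_j}$. The modalities of the AMCDES are then
\[[C,O]\phi=[C](\neg O\lor\phi)\qquad\text{and}\qquad\dia{C,O}\phi=\dia C(O\land\phi).\]
In~\cite{HSP} it is required that $|O|=1$ if $C\cup D=\Sigma$. We speak of the \emph{unrestricted AMCDES} when this requirement is dropped. With just two agents, the formula
\[\nu x.\,\mathsf{safe}\land\dia{\{\mathsf{Plant}\},\mathsf{Ctrl}\,{:}\,\{\mathsf{brake},\mathsf{steer}\}}x\]
needs the unrestricted logic. Negative strategies are expressed by $[C,\neg O]\phi=[C](O\lor\phi)$ and its dual $\dia{C,\neg O}\phi=\dia C(\neg O\land\phi)$. For instance,
\[\nu x.\,\neg\mathsf{leak}\land[\{\mathsf{Admin}\},\neg\pl{\mathsf{User}}{\mathsf{share}}]x\]
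says that the administrator can prevent leaks for as long as the user does anything other than sharing.
\end{example}

We next define the parameter that governs our deterministic algorithm. In a box $[C]$, the agents in $C$ are \emph{existential} and the others \emph{universal}; in a diamond $\dia C$ it is the other way round. An agent is \emph{plain} for a modality if it is existential and has only positive literals in the modality, or universal and has only negative ones.

\begin{defn}\label{def:width}
Let $P,\Delta\subseteq\Sigma$. A modality with coalition $C$ is \emph{$(P,\Delta)$-admissible} if all agents in $P$ are plain for it and one of the following holds:
\begin{enumerate}
\item[(A1)] some agent in $P\setminus C$ has no literal in the modality;
\item[(A2)] the modality is $[C,\{o\}]$ or $\dia{C,\{o\}}$ for some $o\in M_{\overline C}$;
\item[(A3)] $\overline C\subseteq\Delta$.
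\end{enumerate}
The \emph{width} of a formula is the least $|\Delta|$ such that, for some $P$, all its modalities are $(P,\Delta)$-admissible.
\end{defn}

Admissibility is invariant under dualization. Optimal $P$ and $\Delta$ are found in polynomial time: let $P$ consist of all agents that are plain throughout, and let $\Delta$ be the union of the sets $\overline C$ over all modalities violating both (A1) and (A2).

\begin{remark}\label{rem:width}
The width is at most $|\Sigma|$. In the unrestricted AMCDES, all agents are plain, so the width is at most the number of agents committed in disjunctive grand coalition modalities. In particular, the formulae of~\cite{HSP} have width~$0$. By (A1), a formula also has width $0$ if some agent occurs neither in its coalitions nor in its literals.
\end{remark}

\section{Preliminaries: Coalgebraic Logic}\label{sec:coalg}

A \emph{coalgebraic $\mu$-calculus}~\cite{CKP,HS} is determined by a set functor $F$ and a set of modalities that is closed under duals. An $r$-ary modality $\heartsuit$ is interpreted by a monotone predicate lifting, which assigns to $Y_1,\dots,Y_r\subseteq X$ a subset of $FX$, naturally in $X$. We call the expression $\heartsuit(Y_1,\dots,Y_r)$ a \emph{one-step formula over $X$}, and say that the elements of this subset \emph{satisfy} it. Formulae are interpreted over coalgebras $\gamma\colon W\to FW$. The \emph{one-step satisfiability problem} asks whether some element of $FX$ satisfies all members of a given finite set $\Xi$ of one-step formulae over a finite set $X$. The \emph{size} of $\Xi$ is the total size of its modalities, each set $Y_i$ counting as one symbol.

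\begin{theorem}[Hausmann and Schr\"oder~\cite{HS}]\label{thm:hs}
The following hold in every coalgebraic $\mu$-calculus.
\begin{enumerate}
\item If one-step satisfiability of sets of size $n$ over sets $X$ with $|X|\le 2^n$ is decidable in time $2^{\poly(n)}$, then satisfiability of formulae is in \ET.
\item Every satisfiable formula $\chi$ is satisfied in a coalgebra with at most $2^{\poly(|\chi|)}$ states.
\item A state $w$ of a coalgebra $(W,\gamma)$ satisfies $\chi$ iff the existential player wins the position $(w,\chi)$ of the model checking game.
\end{enumerate}
\end{theorem}

The hypothesis of the first item covers the \emph{strict} one-step satisfiability problem of~\cite{HS}, in which $X$ is a set of subsets of the set of argument places of $\Xi$. The model checking game is a parity game whose main positions are pairs $(w,\psi)$, with $\psi$ among the at most $|\chi|$ formulae in the closure of $\chi$. It depends on $\gamma$ only at positions $(w,\heartsuit(\psi_1,\dots,\psi_r))$. There, the existential player chooses sets $Y_i\subseteq W$ such that $\gamma(w)$ satisfies $\heartsuit(Y_1,\dots,Y_r)$, and her opponent continues with some $(w',\psi_i)$ such that $w'\in Y_i$.

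For given $\Sigma$, the AMCBES is the instance in which $FX$ is the set of games over $X$, with move sets taken to be initial segments of the natural numbers. One-step formulae then have the form $[C]\theta$ or $\dia C\theta$, where $\theta$ is built from literals and subsets of $X$. As usual, propositional atoms are nullary modalities that refer to an additional constant factor of $F$. They do not interact with games, and we omit them from one-step problems. We always count $|\Sigma|$ towards the size of a formula or of a set of one-step formulae, and we disregard explicit moves that do not occur in it.

\begin{remark}\label{rem:uniform}
Theorem~\ref{thm:hs} also applies when $\Sigma$, $P$, and $\Delta$ vary with the input. Take the product of the functors for all triples $(\Sigma,P,\Delta)$ under consideration. As modalities, take the $(P,\Delta)$-admissible ones over $\Sigma$, tagged with their triple and acting on the corresponding factor. All factors are non-empty when $X$ is. Hence tagging the modalities of a formula with one triple does not affect satisfiability, and a one-step problem splits into one problem per tag.
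\end{remark}

We need a nondeterministic companion to Theorem~\ref{thm:hs}. It applies equally to the modalities of Section~\ref{sec:prefix}.

\begin{lemma}\label{lem:nexp}
Suppose that every satisfiable set of one-step formulae of size $n$ is satisfied by a game with at most $2^{\poly(n)}$ moves per agent. Then satisfiability of formulae is in \NET.
\end{lemma}
\begin{proof}
Let $\chi$ be satisfiable. Take a model $(W,\gamma)$ with exponentially many states, and a positional strategy for the existential player in the model checking game that is winning on her whole winning region~\cite{EJ}. For $w\in W$, let $\Xi_w$ consist of the one-step formulae that this strategy chooses at winning positions with state $w$. Then $\Xi_w$ has polynomial size and is satisfied by $\gamma(w)$. Replace each $\gamma(w)$ by a game for $\Xi_w$ with exponentially many moves. The strategy remains legal and has the same plays, so $\chi$ still holds.

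Since $|\Sigma|\le|\chi|$, the new model can be written down in exponential space. We guess it and evaluate $\chi$ by fixpoint iteration, which takes at most $|\chi|\cdot(|W|+1)^{|\chi|}$ evaluations of subformulae.
\end{proof}

\section{Cell Decomposition of One-Step Games}\label{sec:cells}

Throughout this section, $\Xi$ is a set of $(P,\Delta)$-admissible one-step formulae of size $n$ over a finite non-empty set $X$. Every set of one-step formulae qualifies if we take $P=\emptyset$ and $\Delta=\Sigma$.

We first note that plain agents can be given anonymous moves. For a game $G$, let $G^+$ arise by adding a \emph{copy} of every move of every agent in $P$. Let $r$ map each copy to its original and fix all other moves. The outcome function of $G^+$ is $f\circ r$, and $\iota$ is unchanged. Thus a copy falsifies all positive literals of its agent.

\begin{lemma}\label{lem:copy}
The games $G$ and $G^+$ satisfy the same $(P,\Delta)$-admissible one-step formulae. Every witness of such a box in $G$ is also a witness in $G^+$.
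\end{lemma}
\begin{proof}
By duality, it suffices to consider a box $[C]\theta$. Agents in $P\setminus C$ have only negative literals in $\theta$, so replacing their moves by copies preserves $\theta$. Hence witnesses in $G$ are witnesses in $G^+$. Agents in $P\cap C$ have only positive literals in $\theta$, so replacing their copies by originals preserves $\theta$. Hence, if $e$ is a witness in $G^+$, then $r(e)$ is one in~$G$.
\end{proof}

We now single out the moves that interpret explicit moves or belong to witnesses, and represent all other moves by one symbol~$*$.

\begin{defn}
A \emph{frame} for $\Xi$ consists of
\begin{itemize}
\item for each agent $j$, a set $N_j$ of at most $n$ \emph{distinguished} moves, a non-empty set $N_j^*$ that is either $N_j$ or $N_j\cup\{*\}$, and a map $\iota_j$ from the explicit moves of $j$ in $\Xi$ to $N_j$;
\item for each box $b=[C]\theta$ in $\Xi$, a tuple $e_b\in N_C$.
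\end{itemize}
A \emph{pattern} is an element $p\in N^*_\Sigma$. For $w\in X$, we define $(p,w)\models\theta$ by reading $\pl jm$ as $p_j=\iota_j(m)$ and a set $Y\subseteq X$ as $w\in Y$. For $q\in N_C^*$, we put $\st(q)=\{j\in C\mid q_j=*\}$.

Two patterns are equivalent if they differ only by exchanging distinguished moves of agents in $\Delta$ for other distinguished moves. The equivalence classes are called \emph{cells}. All patterns in a cell $K$ have the same set of stars, denoted $\st(K)$. A \emph{table} on $K$ is a map $t\colon K\to X$.
\end{defn}

Boxes constrain tables entry by entry. Diamonds give rise to requirements of a different kind.

\begin{defn}
A \emph{challenge} is a pair $c=(\dia C\theta,q)$ with $\dia C\theta\in\Xi$ and $q\in N_C^*$. A \emph{reply} to $c$ is a pattern $p\sqsupseteq q$ such that $(p,w)\models\theta$ for some $w\in X$. It is \emph{local} if $\st(p)=\st(q)$. If $c$ has local replies and they all lie in the same cell, then this cell is the \emph{home} of $c$.

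A table $t$ on $K$ \emph{answers} $c$ if $(p,t(p))\models\theta$ for some $p\in K$ with $p\sqsupseteq q$. It answers $c$ \emph{remotely} if moreover $\st(K)\neq\st(q)$. In that case $\st(K)$ consists of $\st(q)$ and at least one agent outside~$C$.
\end{defn}

\begin{defn}\label{def:good}
A challenge is \emph{deferrable} if some good table answers it remotely. A table $t$ on $K$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $(p,t(p))\models\theta$ for all boxes $b=[C]\theta$ in $\Xi$ and all $p\in K$ with $p\sqsupseteq e_b$, and
\item[(G2)] $t$ answers every challenge that has home $K$ and is not deferrable.
\end{enumerate}
A frame is \emph{successful} if every cell carries a good table and every challenge without a home is deferrable.
\end{defn}

This recursion is well-founded, because goodness of tables on $K$ depends only on goodness of tables on cells with more stars than~$K$.

\begin{theorem}[Cell decomposition]\label{thm:cells}
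The set $\Xi$ is satisfiable iff it has a successful frame. In this case, it is satisfied by a game with at most $n+n(n+1)^{|\Sigma|}+1$ moves per agent.
\end{theorem}
\begin{proof}
\emph{From games to frames.} Let $G$ satisfy $\Xi$, and choose a witness $e_b$ in $G$ for each box $b\in\Xi$. We work in $G^+$, which by Lemma~\ref{lem:copy} satisfies $\Xi$ with the same witnesses, and denote its outcome function by $f$. Let $N_j$ consist of the interpretations of the explicit moves of $j$ in $\Xi$ and the $j$-components of the witnesses. Call all other moves \emph{generic}; in particular, copies are generic. Put $*\in N_j^*$ iff $j$ has a generic move. This defines a frame.

The \emph{pattern of} a joint move arises by replacing its generic moves by $*$. Conversely, if $y$ is a tuple of generic moves for the agents in $\st(p)$, then $p[y]$ denotes the result of substituting $y$ for the stars in $p$. For a cell $K$ and a tuple $y$ of generic moves for $\st(K)$, we define a table on $K$ by $t_y(p)=f(p[y])$. We call such tables \emph{realized}. Every cell carries a realized table. We claim:
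\begin{quote}
$(\dagger)$ If no realized table answers the challenge $c=(\dia C\theta,q)$ remotely, then $c$ has a home, and every realized table on its home answers~$c$.
\end{quote}
Let $y$ be any tuple of generic moves for $\st(q)$; there is at least one. Since $G^+$ satisfies $\dia C\theta$, there is $s\sqsupseteq q[y]$ with $s\models\theta$. For every such $s$, the pattern $p$ of $s$ is a reply to $c$, and the table realized by the generic part of $s$ on the cell of $p$ answers $c$. By the hypothesis of $(\dagger)$, the reply $p$ is therefore local, so that $s=p[y]$.

It follows that the diamond does not satisfy (A1). Otherwise we could replace $s_j$ by the copy of $r(s_j)$, for an agent $j\in P\setminus C$ without literals in $\theta$. This preserves $\theta$ and produces a reply that is not local. Under (A2), $c$ has at most one reply. Under (A3), any two local replies differ only in distinguished moves of agents in $\Delta$. In both cases the cell of $p$ is the home of $c$, and $t_y$ on this cell answers $c$. As $y$ was arbitrary, $(\dagger)$ follows.

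We show by downward induction on $|\st(K)|$ that every realized table $t$ on a cell $K$ is good. Condition (G1) holds because the $e_b$ are witnesses. For (G2), let $c$ have home $K$ and not be deferrable. A realized table answering $c$ remotely would be good by induction, so there is none. By $(\dagger)$, $t$ answers $c$.

Thus every cell carries a good table. A challenge without a home is, by $(\dagger)$, answered remotely by a realized table, and hence is deferrable. So the frame is successful.

\medskip\noindent
\emph{From frames to games.} Take a successful frame. Let $L$ be the number of challenges plus one, so $L\le n(n+1)^{|\Sigma|}+1$, and assign distinct \emph{colours} $u_c\in\Int/L\Int$ to the challenges $c$. For each cell $K$ and each $u\in\Int/L\Int$, choose a good table $t_{K,u}$ on $K$, subject to one rule: if $u=u_c$ and some good table on $K$ answers $c$, then $t_{K,u}$ answers~$c$.

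Let $S_j$ be the disjoint union of $N_j$ and $\Int/L\Int$ if $*\in N_j^*$, and $S_j=N_j$ otherwise. Interpret explicit moves as in the frame. For a tuple $s$ of moves, let $\pat(s)$ arise by replacing all colours in $s$ by $*$, and let $\col(s)$ be the sum of these colours, the empty sum being $0$. For $s\in S_\Sigma$, put
\[f(s)=t_{K,\col(s)}(\pat(s)),\qquad\text{where $K$ is the cell of $\pat(s)$}.\]
Then $s\models\theta$ iff $(\pat(s),f(s))\models\theta$. By (G1), each $e_b$ is a witness of~$b$.

Now let $\dia C\theta\in\Xi$ and $e\in S_C$, and consider the challenge $c=(\dia C\theta,\pat(e))$. Suppose first that $c$ is deferrable. Then some $t_{K,u_c}$ answers $c$ remotely, say at the pattern $p$. Since $p$ has a star outside $C$, we can extend $e$ to a joint move $s$ with $\pat(s)=p$ and $\col(s)=u_c$. Then $s\models\theta$.

If $c$ is not deferrable, then it has a home $K$. By (G2), the table $t_{K,\col(e)}$ answers $c$, say at $p$. This pattern has no star outside $C$. Extending $e$ by the moves that $p$ prescribes for $\overline C$, we obtain $s$ with $\pat(s)=p$ and $\col(s)=\col(e)$. Again $s\models\theta$.
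\end{proof}

\begin{corollary}\label{cor:onestep}
If $|X|\le2^n$, then satisfiability of $\Xi$ is decidable in time $2^{\poly(n)+n^{|\Delta|+1}}$, with a polynomial that is independent of $\Sigma$, $P$, and $\Delta$.
\end{corollary}
\begin{proof}
Recall that $|\Sigma|\le n$. Up to renaming of moves there are $2^{\poly(n)}$ frames. Each has $2^{\poly(n)}$ patterns and challenges, so cells and homes can be computed in time $2^{\poly(n)}$. A cell has at most $n^{|\Delta|}$ elements, and so carries at most $2^{n^{|\Delta|+1}}$ tables. For each frame, go through the cells in order of decreasing number of stars. Test each table for (G1) and (G2), and if it is good, mark the challenges that it answers remotely as deferrable. This costs time $2^{\poly(n)}$ per table and determines whether the frame is successful.
\end{proof}

\section{AMCBES Satisfiability}\label{sec:sat}

The upper bounds are now at hand, so we turn to hardness. A \emph{domino system} consists of a finite set $T$ and relations $R_h,R_v\subseteq T\times T$. An \emph{$N$-tiling} is a map $\tau\colon(\Int/N\Int)^2\to T$ such that $(\tau(a,b),\tau(a+1,b))\in R_h$ and $(\tau(a,b),\tau(a,b+1))\in R_v$ for all $a,b$. The \emph{exponential tiling problem} asks, given a domino system and tiles $t_0,\dots,t_{m-1}$, whether there is a $2^m$-tiling with $\tau(i,0)=t_i$ for all $i<m$. It is \NET-hard~\cite[Section~6.1]{BGG}.

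\begin{lemma}\label{lem:hard}
If $\Sigma$ is part of the input, then satisfiability is \NET-hard for fixpoint-free formulae of modal depth $1$ with two explicit moves per agent, in each of the following logics:
\begin{enumerate}
\item the unrestricted AMCDES, with each modality committing at most one agent;
\item the AMC with negative strategies, with each modality prohibiting at most one move.
\end{enumerate}
\end{lemma}
\begin{proof}
We reduce from exponential tiling. Put $\Sigma=\{h,v\}\times[m]$ and $M_j=\{0,1\}$. A tuple $z\in\{0,1\}^\Sigma$ encodes a point of $(\Int/2^m\Int)^2$, with agent $(\delta,i)$ supplying the $i$-th least significant bit of coordinate $\delta$. Let $z^{\delta,i}$ arise from $z$ by flipping the bits $(\delta,1),\dots,(\delta,i)$.

We use atoms $b_j$ for $j\in\Sigma$, and $t^{\delta,i}$ for $t\in T$, $\delta\in\{h,v\}$, and $0\le i\le m$. Here both $t^{h,0}$ and $t^{v,0}$ denote the same atom $t$. Read the $b_j$ as the bits of a point. There are propositional formulae of polynomial size that express the following:
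\begin{itemize}
\item $\mathsf{one}$: exactly one atom $t\in T$ holds;
\item $\mathsf{start}$: for all $i<m$, if the point is $(i,0)$, then $t_i$ holds;
\item $\mathsf{carry}_{\delta,i}$, for $i\in[m]$: incrementing coordinate $\delta$ modulo $2^m$ flips exactly its lowest $i$ bits.
\end{itemize}
Let $\chi$ be the conjunction of the formulae
\begin{gather}
[\emptyset,j\,{:}\,\{0\}]\neg b_j\ \land\ [\emptyset,j\,{:}\,\{1\}]b_j,\label{eq:bits}\\
\dia{\Sigma\setminus\{j\},j\,{:}\,\{0,1\}}\big((\ell\land\neg t^{\delta,i-1})\lor(\neg\ell\land t^{\delta,i})\big),\label{eq:flip}\\
[\emptyset]\Big(\mathsf{one}\land\mathsf{start}\land\bigwedge_{(t',t'')\notin R_\delta}\neg\big(\mathsf{carry}_{\delta,i}\land t'\land (t'')^{\delta,i}\big)\Big)\label{eq:tile}
\end{gather}
for all $j=(\delta,i)\in\Sigma$, $t\in T$, and $\ell\in\{b_j,\neg b_j\}$.

Suppose that $\chi$ holds at a state, and write $f(z)$ for the outcome of $\iota(z)$ there. By~\eqref{eq:bits}, $b_j$ holds at $f(z)$ iff $z_j=1$. Apply~\eqref{eq:flip} to the moves $z|_{\Sigma\setminus\{j\}}$, with $\ell$ chosen to be true at $f(z)$. We find that if $t^{\delta,i-1}$ holds at $f(z)$, then $t^{\delta,i}$ holds at $f(z')$, where $z'$ is $z$ with bit $j$ flipped. By induction on $i$, if $t$ holds at $f(z^{\delta,i})$, then $t^{\delta,i}$ holds at $f(z)$. Let $\tau(z)$ be the unique tile true at $f(z)$. If $\mathsf{carry}_{\delta,i}$ holds at $f(z)$, then $z^{\delta,i}$ is the successor of $z$ in direction $\delta$. So~\eqref{eq:tile} shows that $\tau$ is a tiling as required.

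Conversely, given a tiling $\tau$, take a root at which every agent has the moves $0$ and $1$, naming themselves. Let each $z$ lead to a looping state of its own, at which $b_j$ holds iff $z_j=1$, and $t^{\delta,i}$ holds iff $\tau(z^{\delta,i})=t$. Then \eqref{eq:bits} and~\eqref{eq:tile} hold at the root. So does~\eqref{eq:flip}, since $t^{\delta,i-1}$ holds after $z$ iff $t^{\delta,i}$ holds after $z$ with bit $j$ flipped.

For the second logic, replace~\eqref{eq:bits} by
\[[\emptyset,\neg\pl j0]b_j\ \land\ [\emptyset,\neg\pl j1]\neg b_j\ \land\ \dia{\emptyset,\neg\pl j0}\top.\]
By the first two conjuncts, $j$ has no moves other than $\iota_j(0)$ and $\iota_j(1)$. By the third, these two moves differ. Hence~\eqref{eq:bits} follows, and the modality in~\eqref{eq:flip} can be replaced by $\dia{\Sigma\setminus\{j\}}$. The model built from a tiling satisfies the new formula too.
\end{proof}

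We say that a formula is satisfiable \emph{with an open set of agents} if it is satisfiable over some finite set of agents containing those that it mentions. This is the convention of ATLES~\cite{WHW}.

\begin{theorem}\label{thm:main}
Satisfiability checking for the AMCBES is
\begin{enumerate}
\item \ET-complete for formulae of width at most $d$, for every fixed $d\ge0$, even if $\Sigma$ is part of the input;
\item \ET-complete for every fixed $\Sigma$, and with an open set of agents;
\item \NET-complete if $\Sigma$ is part of the input.
\end{enumerate}
The same holds for the unrestricted AMCDES, with or without negative strategies.
\end{theorem}
\begin{proof}
The modalities $[\emptyset]$ and $\dia\emptyset$ are the usual box and diamond on the serial graph of outcomes, and every finite serial graph arises in this way. So the formulae of width $0$ include CTL, which is \ET-hard~\cite{Emerson}. This gives the lower bounds in the first two items.

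The upper bound in the first item follows from Corollary~\ref{cor:onestep} and Theorem~\ref{thm:hs}, applied as in Remark~\ref{rem:uniform} to the triples with $|\Delta|\le d$. It covers fixed $\Sigma$ by Remark~\ref{rem:width}. With an open set of agents, we may assume that there is exactly one unmentioned agent. Indeed, several can be merged into one whose moves are their joint moves, and if there is none, we add one with a single move. The width is then $0$ by Remark~\ref{rem:width}.

The third item follows from Lemma~\ref{lem:hard} and from Lemma~\ref{lem:nexp}, whose hypothesis is provided by Theorem~\ref{thm:cells} with $P=\emptyset$ and $\Delta=\Sigma$.
\end{proof}

We finally show that the method of~\cite{HSP} cannot yield the second item, however small $\Sigma$ is. A \emph{one-step tableau rule} $\Phi/\Theta_1\mid\dots\mid\Theta_r$ has a premiss $\Phi$, which is a set of modalities applied to variables, and conclusions $\Theta_i$, which are conjunctions of these variables. A valuation of the variables in $\Pow X$ turns $\Phi$ into a set of one-step formulae and each $\Theta_i$ into a subset of $X$. The rule is \emph{sound} if some conclusion is non-empty whenever $\Phi$ is satisfiable. A set of rules is \emph{complete} if, whenever a set $\Xi$ of the same form as a premiss is unsatisfiable under a valuation, some rule with $\Phi\subseteq\Xi$ has only empty conclusions. \emph{\ET-tractability}~\cite{CKP,HSP} requires, among other things, that the sets of conclusions of the rules matching $\Xi$ have codes of polynomial length. There can then be only exponentially many of them.

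\begin{proposition}\label{prop:rules}
Fix any $\Sigma$ in which some agent $j$ has two explicit moves $0,1$. Then no complete set of sound one-step tableau rules for the unrestricted AMCDES is \ET-tractable.
\end{proposition}
\begin{proof}
Put $\Xi_n=\{\dia{\Sigma\setminus\{j\},j\,{:}\,\{0,1\}}a_i\mid i\in[2n]\}$. For a family $X$ of $n$-element subsets of $[2n]$, interpret $a_i$ as $\{u\in X\mid i\in u\}$. Then $\Xi_n$ is satisfiable over $X$ iff $X$ contains two complementary sets. For `only if', fix the moves of the other agents; the outcomes of $0$ and $1$ must then cover $[2n]$. For `if', let $j$ choose between the two sets.

Consider the $2^{\binom{2n}{n}/2}$ families that contain exactly one set from each complementary pair. By completeness, for each of them some rule matching $\Xi_n$ has only empty conclusions. Suppose that two such families $X\neq X'$ yield the same set of conclusions. These conclusions are then empty also over $X\cup X'$. But $X\cup X'$ contains a complementary pair, so the premiss is satisfiable over it, contradicting soundness. Hence the rules matching $\Xi_n$ have doubly exponentially many sets of conclusions.
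\end{proof}

\section{Arbitrary Quantifier Prefixes}\label{sec:prefix}

Boxes and diamonds let the agents move in two rounds. More generally, let a \emph{prefix} $\pi$ be a sequence that lists each agent exactly once, together with a quantifier $\exists$ or $\forall$. The formula $\pi\theta$ holds at $w$ if the goal $\theta$ is satisfied when the moves in $\gamma(w)$ are quantified according to $\pi$. Thus $[C]$ is $\exists C\,\forall\overline C$, and $\dia C$ is $\forall C\,\exists\overline C$. These modalities are again monotone and closed under duals, so Section~\ref{sec:coalg} applies to them.

\begin{theorem}\label{thm:prefix}
For fixed $\Sigma$, satisfiability in the AMCBES with arbitrary prefixes is \ET-complete if $|\Sigma|\le2$, \NET-complete if $|\Sigma|=3$, and undecidable if $|\Sigma|\ge4$. The last two lower bounds hold already for fixpoint-free formulae of modal depth $1$ in which prefixes have at most three blocks and only one agent has explicit moves, two in number.
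\end{theorem}

For the lower bounds, let $\Sigma=[k]$ and $\Gamma=[k-1]$. Consider equality-free first-order logic with one sort and one variable $x_j$ for each $j\in\Gamma$. A \emph{$\Gamma$-sentence} is a conjunction of sentences $\pi\psi$, where $\pi$ is a prefix over $\Gamma$ of shape $\forall^*\exists^*$ and $\psi$ is quantifier-free. In a $\Gamma$-sentence, each predicate $a$ always has the same list $(x_j)_{j\in C_a}$ of arguments, for some $C_a\subseteq\Gamma$. We omit vacuous quantifiers.

\begin{lemma}\label{lem:fo}
Finite satisfiability of $\Gamma$-sentences reduces in polynomial time to satisfiability of formulae over $\Sigma$ of the form described in Theorem~\ref{thm:prefix}.
\end{lemma}
\begin{proof}
Regard the predicates as atoms, let $b$ be a fresh atom, and put $O=\pl k0\lor\pl k1$. Take the conjunction of
\begin{gather}
\forall\Sigma\,(\pl k0\to\neg b)\ \land\ \forall\Sigma\,(\pl k1\to b),\label{eq:sel}\\
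\forall\Gamma\,\exists k\,(O\land(a\leftrightarrow\neg b))\ \land\ \forall C_a\,\exists k\,\forall(\Gamma\setminus C_a)\,(O\land(a\leftrightarrow b)),\label{eq:dep}\\
\pi\,\exists k\,(\pl k0\land\psi)\label{eq:sent}
\end{gather}
for all predicates $a$ and all conjuncts $\pi\psi$.

Suppose that this formula holds at a state. For $e\in S_\Gamma$ and $i\in\{0,1\}$, let $a_i(e)$ be the truth value of $a$ at the outcome of $(e,\iota_k(i))$. By~\eqref{eq:sel} and the first half of~\eqref{eq:dep}, $a_1(e)$ implies $a_0(e)$. By the second half, for each joint move of $C_a$, either $a_0$ is false at all its extensions to $\Gamma$, or $a_1$, and hence $a_0$, is true at all of them. So $a_0(e)$ depends only on $e|_{C_a}$. By~\eqref{eq:sent}, the predicates $a_0$ form a finite model on the sorts $S_j$.

Conversely, given a finite model, use its sorts as the move sets of $\Gamma$, and give $k$ the moves $0$ and $1$. Let $(e,i)$ lead to a looping state at which $a$ has the value $a(e|_{C_a})$, and $b$ holds iff $i=1$. Then \eqref{eq:sel}--\eqref{eq:sent} hold.
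\end{proof}

The upper bound for three agents rests on the following lemma, proved in the appendix.

\begin{lemma}\label{lem:three}
Let $|\Sigma|=3$. Every satisfiable set of one-step formulae with arbitrary prefixes, of size $n$, is satisfied by a game with $2^{O(n^3)}$ moves.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
With at most two agents, every prefix is a box or a diamond, and Theorem~\ref{thm:main} applies.

\emph{Three agents.} Membership in \NET{} follows from Lemmas~\ref{lem:three} and~\ref{lem:nexp}. For hardness, we express exponential tiling by a $\Gamma$-sentence in two variables $x,y$. On each of the two sorts, unary predicates encode a tile and a point $\pos\in(\Int/2^m\Int)^2$. Let $\mathsf{next}$ be the cyclic successor on points, read as numbers with $2m$ bits. The sentences
\[\forall x\exists y.\ \pos(y)=\mathsf{next}(\pos(x))\qquad\text{and}\qquad\forall y\exists x.\ \pos(x)=\pos(y),\]
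written out bitwise, force every point to occur in both sorts. A sentence with prefix $\forall x\forall y$ requires that $x$ and $y$ carry exactly one tile each, and that the initial tiles are respected. It also requires that the two tiles are equal, in $R_h$, or in $R_v$ if $\pos(y)-\pos(x)$ is $(0,0)$, $(1,0)$, or $(0,1)$, respectively. In any model, the tile then depends only on the point, and we obtain a tiling. Conversely, a tiling yields a model in which both sorts are the set of points.

\emph{Four or more agents.} It is undecidable whether a domino system has an $N$-tiling for some $N$~\cite{GK}. We use three variables $x,y,z$, predicates encoding tile-valued functions $\tau(x,y)$, $\sigma(z,y)$, $\rho(x,z)$, and predicates $E(x,z)$, $E'(x,z)$, $F(y,z)$, $F'(y,z)$. Take the sentences $\forall x\exists z\,E$, $\forall z\exists x\,E'$, $\forall y\exists z\,F$, and $\forall z\exists y\,F'$, together with the universal closures of
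\begin{align*}
E(x,z)&\to\sigma(z,y)=\tau(x,y),&E'(x,z)&\to(\sigma(z,y),\tau(x,y))\in R_h,\\
F(y,z)&\to\rho(x,z)=\tau(x,y),&F'(y,z)&\to(\rho(x,z),\tau(x,y))\in R_v.
\end{align*}
In a model, following $E$ and then $E'$ gives a map $g$ on the first sort with $(\tau(x,y),\tau(gx,y))\in R_h$ for all $x,y$. Likewise, $F$ and $F'$ give a map $g'$ on the second sort with $(\tau(x,y),\tau(x,g'y))\in R_v$. If the model is finite, then there are $x_0$, $y_0$, and $N\ge1$ with $g^Nx_0=x_0$ and $g'^Ny_0=y_0$. So $(a,b)\mapsto\tau(g^ax_0,g'^by_0)$ is an $N$-tiling.

Conversely, given an $N$-tiling, let all sorts be $\Int/N\Int$, and let $\tau$, $\sigma$, and $\rho$ all be the tiling. Interpret $E,E',F,F'$ as $z=x$, $x=z+1$, $z=y$, and $y=z+1$, respectively. This is a finite model. In both cases, Lemma~\ref{lem:fo} completes the reduction.
\end{proof}

\section{Conclusions}

Strategy disjunction in grand coalition modalities, negative strategies, and indeed all Boolean conditions on named moves can be added to the AMCDES while keeping satisfiability in \ET, as long as the set of agents is fixed or open, or the width is bounded. Without such an assumption the problem is \NET-complete, and a third quantifier block makes it undecidable from four agents on.

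We have not given a Hilbert-style axiomatization of the AMCBES. By Proposition~\ref{prop:rules}, one cannot be obtained from a tractable set of one-step tableau rules, but axioms that use literals inside modalities may well suffice. Like~\cite{HSP}, we have interpreted explicit strategies as history-free, and the history-dependent semantics of ATLES is not covered by our results.

\begin{thebibliography}{99}
\small
\bibitem{AHK} R. Alur, T. Henzinger, and O. Kupferman. Alternating-time temporal logic. \emph{J. ACM} 49(5), 2002.
\bibitem{BGG} E. B\"orger, E. Gr\"adel, and Y. Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{CGM} D. Catta, R. Galimullin, and A. Murano. First-order coalition logic. In \emph{IJCAI}, 2025. arXiv:2505.06960.
\bibitem{CKP} C. C\^irstea, C. Kupke, and D. Pattinson. EXPTIME tableaux for the coalgebraic $\mu$-calculus. \emph{Log. Methods Comput. Sci.} 7(3), 2011.
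\bibitem{Emerson} E. A. Emerson. Temporal and modal logic. In \emph{Handbook of Theoretical Computer Science}, vol.~B. Elsevier, 1990.
\bibitem{EJ} E. A. Emerson and C. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.
\bibitem{FKM} O. Fiuk, E. Kiero\'nski, and V. Michielini. On the complexity of Maslov's class $\overline{\mathrm K}$. In \emph{LICS}, 2024. arXiv:2407.13339.
\bibitem{GvD} V. Goranko and G. van Drimmelen. Complete axiomatization and decidability of alternating-time temporal logic. \emph{Theor. Comput. Sci.} 353, 2006.
\bibitem{COOL} O. G\"orlitz, D. Hausmann, M. Humml, D. Pattinson, S. Prucker, and L. Schr\"oder. COOL~2 -- a generic reasoner for modal fixpoint logics. In \emph{CADE}, 2023. arXiv:2305.11015.
\bibitem{GKV} E. Gr\"adel, P. Kolaitis, and M. Vardi. On the decision problem for two-variable first-order logic. \emph{Bull. Symb. Log.} 3(1), 1997.
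\bibitem{GK} Y. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.} 13, 1972.
\bibitem{HS} D. Hausmann and L. Schr\"oder. Coalgebraic satisfiability checking for arithmetic $\mu$-calculi. \emph{Log. Methods Comput. Sci.} 20(3), 2024. arXiv:2212.11055.
\bibitem{HLW} A. Herzig, E. Lorini, and D. Walther. Reasoning about actions meets strategic logics. In \emph{LORI}, 2013.
\bibitem{HSP} M. Humml, L. Schr\"oder, and D. Pattinson. The alternating-time $\mu$-calculus with disjunctive explicit strategies. arXiv:2305.18795, 2023. Conference version in \emph{CSL}, 2021.
\bibitem{LS} C. Lutz and U. Sattler. The complexity of reasoning with Boolean modal logics. In \emph{Advances in Modal Logic}, vol.~3, 2002.
\bibitem{Maddux} R. Maddux. The equational theory of $CA_3$ is undecidable. \emph{J. Symb. Log.} 45(2), 1980.
\bibitem{Marx} M. Marx. Complexity of products of modal logics. \emph{J. Log. Comput.} 9(2), 1999.
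\bibitem{MMPV} F. Mogavero, A. Murano, G. Perelli, and M. Vardi. Reasoning about strategies: on the satisfiability problem. \emph{Log. Methods Comput. Sci.} 13(1), 2017.
\bibitem{Schewe} S. Schewe. \emph{Synthesis of Distributed Systems}. PhD thesis, Saarland University, 2008.
\bibitem{WHW} D. Walther, W. van der Hoek, and M. Wooldridge. Alternating-time temporal logic with explicit strategies. In \emph{TARK}, 2007.
\bibitem{WLWW} D. Walther, C. Lutz, F. Wolter, and M. Wooldridge. ATL satisfiability is indeed ExpTime-complete. \emph{J. Log. Comput.} 16(6), 2006.
\end{thebibliography}

\appendix
\section{Appendix: Omitted Proof}

\subsection*{Proof of Lemma~\ref{lem:three}}

We combine the colouring used in Theorem~\ref{thm:cells} with a cyclic arrangement of witnesses in layers, an idea familiar from two-variable logic~\cite{GKV}.

Let $G$ satisfy $\Xi$, which we may assume to be non-empty. If a member of $\Xi$ has the form $\exists j\,\pi\,\theta$, introduce a fresh explicit move $m$ for a suitable choice of $j$, and replace the formula by $\forall j\,\pi\,(\neg\pl jm\lor\theta)$. The new formula holds in $G$ and implies the old one in every game. So we may assume that $\Xi$ consists of formulae
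\[\forall a_i\ Q_ib_i\ Q'_ic_i\ \theta_i\qquad(i\in\Int/L\Int),\]
where $L\le n$, $\{a_i,b_i,c_i\}=\Sigma$, and $Q_i,Q_i'\in\{\exists,\forall\}$. Call a move \emph{named} if it interprets one of the $O(n)$ explicit moves in $\Xi$, and \emph{generic} otherwise. We take the move sets to be disjoint and write joint moves as sets. Let $D_i$ be the set of joint moves of $\{a_i,b_i\}$ in $G$ that satisfy $Q'_ic_i\,\theta_i$.

\paragraph{Types and requests}
The \emph{type} of a generic move $x$ records its agent and, for each $i$,
\begin{enumerate}
\item[(T1)] the named moves $m,m'$ such that $\{x,m,m'\}\models\theta_i$;
\item[(T2)] the named moves $m$ such that $\{x,m\}\in D_i$;
\item[(T3)] whether $\{x,y\}\in D_i$ for some generic $y$.
\end{enumerate}
There are $2^{O(n^3)}$ types. Choose a \emph{representative} of each type that occurs, and write $\hat y$ for the representative of the type of $y$. For each representative $x$, we list the following \emph{requests}, whenever moves with the stated properties exist:
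\begin{enumerate}
\item[(R1)] for each $i$ and each named $m$ such that $\{x,m\}$ is a joint move of $\{a_i,b_i\}$, one generic $z$ with $\{x,m,z\}\models\theta_i$;
\item[(R2)] for each $i$, one generic $y$ with $\{x,y\}\in D_i$. If $Q'_i=\forall$, then this request carries the \emph{label}~$i$.
\end{enumerate}
Let $R\ge1$, with $R=O(n^2)$, bound the lengths of these lists.

\paragraph{The new moves}
The game $G'$ has the same named moves as $G$, with the same names. Its generic moves are the tuples $u=(x,r,l,t)$, where $x$ is a representative, $r\in[R]$, $l\in\Int/5\Int$ is the \emph{layer}, and $t\in\Int/L\Int$ is the \emph{colour}. Such a move belongs to the agent of $x$ and has \emph{origin} $o(u)=x$. Named moves are their own origins. An agent has generic moves in $G'$ iff it has some in $G$, and $G'$ has $2^{O(n^3)}$ moves.

If the $r'$-th request of $x$ is $y$, then we join each $u=(x,r,l,t)$ to $v=(\hat y,r',l+1,0)$ by an \emph{edge}. The edge inherits the label of the request, if any, and we put $o(\{u,v\})=\{x,y\}$. Distinct requests of $u$ lead to distinct moves $v$, and edges raise the layer by one. Hence no pair is joined twice, and the edges form no triangle. For every other pair $\{u,v\}$ of moves of distinct agents, we put $o(\{u,v\})=\{o(u),o(v)\}$. In both cases, the origin of a pair of generic moves $u,v$ consists of moves of the same types as $o(u)$ and $o(v)$.

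\paragraph{The new outcomes}
We assign to each joint move $s$ of $\Sigma$ in $G'$ a joint move $o(s)$ in $G$ that has the same named moves and is generic elsewhere. We then let $s$ have the outcome of $o(s)$, so that $s\models\theta_i$ iff $o(s)\models\theta_i$.

If $s$ contains at most two generic moves, then $o(s)$ arises by replacing the generic part of $s$, a single move or a pair, by its origin. Otherwise, let $i$ be the sum of the three colours, and let $u,v,w$ be the moves of $a_i,b_i,c_i$ in $s$.
\begin{enumerate}
\item[(a)] If $w$ is joined to neither $u$ nor $v$, put $o(s)=o(\{u,v\})\cup\{z\}$. Here $z$ is a generic move of $c_i$, chosen so that $o(s)\models\theta_i$ if this is possible.
\item[(b)] Otherwise $s$ contains one or two edges, so some $u_0\in s$ lies on all of them. Let $o(s)$ consist of $o(u_0)$ and one move $y$ for each of the other two moves $v_0\in s$. If $u_0$ and $v_0$ are joined by an edge with a label $h$, then $y$ is a generic move with $\{o(u_0),y\}\in D_h$. It exists by (T3), because $o(\{u_0,v_0\})\in D_h$, and it belongs to the agent of $v_0$. In all other cases, $y=o(v_0)$.
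\end{enumerate}

\paragraph{Claim 1}
\emph{If $s$ contains an edge with label $h$, then $s\models\theta_h$.}

Since $Q'_h=\forall$, it suffices that $o(s)$ contains a pair from $D_h$. In case (b), this holds by construction. If the third move of $s$ is named, or in case (a), then $o(s)$ contains the origin of the edge, which is in $D_h$.

\paragraph{Claim 2}
\emph{Let $e$ be a joint move of $\{a_i,b_i\}$ in $G'$ with $o(e)\in D_i$. If $Q'_i=\exists$ or $e$ contains a named move, then $e$ satisfies $Q'_ic_i\,\theta_i$ in $G'$.}

Let first $Q_i'=\forall$, so that $e$ contains a named move, and let $s\supseteq e$. If both moves of $e$ are named, then $o(s)\supseteq e=o(e)$. If $e=\{u,m\}$ with $u$ generic, then $o(s)$ contains $m$ and a move of the same type as $o(u)$, and these form a pair in $D_i$ by (T2). In both cases $s\models\theta_i$.

Now let $Q'_i=\exists$, and pick $z$ with $o(e)\cup\{z\}\models\theta_i$. If $z$ is named, then $e\cup\{z\}$ has origin $o(e)\cup\{z\}$, and we are done. If $z$ is generic, we find a move $w$ with $e\cup\{w\}\models\theta_i$ as follows.
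\begin{itemize}
\item If both moves of $e$ are named, take any $w$ with origin $\hat z$, and use (T1).
\item If $e=\{u,m\}$ with $u$ generic and $m$ named, take for $w$ the other end of the edge given by the request (R1) of $o(u)$ for $i$ and $m$.
\item If $e=\{u,v\}$ with $u$ and $v$ generic, then at most four layers are adjacent to the layer of $u$ or of $v$. Take a generic move $w$ of $c_i$ in a remaining layer, with its colour chosen so that the three colours sum to $i$. Then case (a) applies.
\end{itemize}

\paragraph{Verification}
We check that $G'$ satisfies the $i$-th formula. If $Q_i=Q'_i=\forall$, this is because every joint move has an origin in $G$. If $Q_i=\forall$ and $Q'_i=\exists$, then $D_i$ contains all joint moves of $\{a_i,b_i\}$, and Claim~2 applies.

Finally, let $Q_i=\exists$, and let $u$ be a move of $a_i$ in $G'$. Pick $y$ with $\{o(u),y\}\in D_i$. If $y$ is named, apply Claim~2 to $\{u,y\}$. If $y$ is generic and $u$ is named, take any $v$ with origin $\hat y$. Then $o(\{u,v\})\in D_i$ by (T2), and Claim~2 applies again. If both are generic, then the request (R2) of $o(u)$ for $i$ gives an edge $\{u,v\}$ with origin in $D_i$. This pair satisfies $Q'_ic_i\,\theta_i$, by Claim~2 if $Q'_i=\exists$ and by Claim~1 if $Q'_i=\forall$. \qed

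\end{document}
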